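\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{T:Main}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ophi}{\overline{\phi}}
\newcommand{\Ctor}{C_{\mathrm{tor}}}
\newcommand{\power}[2]{{#1 [[ #2 ]]}}

\begin{document}

\title[Log-algebraicity and Euler's congruence]{Log-algebraicity on Drinfeld modules \\ and Euler's congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G09; Secondary 11M38}
\keywords{Drinfeld modules, log-algebraicity, Euler's totient, Goss $L$-functions}

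\begin{abstract}
We give a short proof of the log-algebraicity theorem of Chang, El-Guindy, and Papanikolas for Drinfeld modules of any rank over $\mathbb{F}_q[\theta]$.  Integrality is deduced from an analogue of Euler's totient congruence, taken to a highly divisible modulus, and requires no information about the denominators of the exponential function.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

Log-algebraic identities originate in the work of Anderson~\cite{And94}, \cite{And96} on Drinfeld modules of rank one, which grew out of examples of Thakur~\cite{Thakur92}.  They say that the exponential of a twisted harmonic series is a polynomial, and their specializations give formulas for values of Goss $L$-functions.  Chang, El-Guindy, and Papanikolas~\cite{CEP} found such identities for Drinfeld modules of every rank over $\FF_q[\theta]$.  The purpose of this paper is to give a simpler proof of their theorem, based on an analogue of Euler's congruence $b^{\varphi(m)} \equiv 1 \pmod{m}$.

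Write $A = \FF_q[\theta]$ and $K = \FF_q(\theta)$, where $\FF_q$ is the finite field of order $q$.  The set of monic elements of $A$ is $A_+$, and a \emph{prime} is an irreducible element of $A_+$.  We fix an extension of the absolute value $|a| = q^{\deg a}$ to an algebraic closure $\oK$ of $K$.

Let $C$ be the Carlitz module, and let $\phi$ be a Drinfeld module defined over $A$.  The Goss $L$-series $L(\phi^{\vee},s-1) = \sum_{a \in A_+} \mu(a)a^{-s}$ defines a multiplicative function $\mu$, which we recall in~\eqref{E:mu}.  For variables $x$, $z$ and a polynomial $\beta \in A[x]$, put
\begin{equation} \label{E:Ldef}
  \cL_\phi(\beta,z) := \sum_{a \in A_+} \frac{\mu(a)\,\beta(C_a(x))}{a}\, z^{q^{\deg a}} \in \power{K[x]}{z}.
\end{equation}
The result to be proved is \cite[Thm.~4.1]{CEP}.  For $\phi = C$ one has $\mu = 1$, and it is then due to Anderson~\cite[Thm.~3]{And96}.

\begin{maintheorem}
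If $\beta \in A[x]$, then $\cE_\phi(\beta,z) := \exp_\phi\bigl(\cL_\phi(\beta,z)\bigr)$ belongs to $A[x,z]$.
\end{maintheorem}

Following Anderson, the proof in~\cite{CEP} shows first that the coefficients of $\cE_\phi(\beta,z)$ are integral and then that they eventually vanish.  The first part is carried out locally at each prime $f$.  It uses a recursion for $\mu$, identities for the sums restricted to $f \nmid a$, congruences among the coefficients of $\phi_f$, and an $f$-adic bound for the coefficients of $\exp_\phi$ that comes from the explicit formulas of~\cite{EP13}.  The second part uses these formulas again, together with a norm on $K[x]$ that Anderson defined by means of the Carlitz period.  We keep the division into two parts, but argue as follows.
\begin{itemize}
\item To each $g \in A_+$ we attach an operator $\Theta_g$, modeled on $\varphi(m) = m\prod_{p \mid m}(1-1/p)$.  Acting through $\phi$, it sends integral series to multiples of $g$ (Proposition~\ref{P:Euler}).  Acting linearly, it turns $\cL_\phi(\beta,z)$ into the single term $g\beta z$, up to any given order in $z$, once $g$ is divisible enough.  Comparing the two actions gives integrality (Theorem~\ref{T:Integrality}).
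\item The late coefficients of $\cE_\phi(\beta,z)$ are integral and small at every torsion point of $C$, and so they are zero (\S\ref{S:Degrees}).
\end{itemize}
The saving comes from the freedom in the choice of $g$.  It absorbs the denominators of $\exp_\phi$, whatever they are, so we neither estimate them nor localize.  About $\exp_\phi$ we use only that it satisfies its functional equation and is entire.  The other inputs are the congruence $C_f(x) \equiv x^{q^{\deg f}} \pmod{f}$ and Gekeler's theorem on Frobenius endomorphisms, which already underlies the definition of $\mu$.  No result of~\cite{CEP} is assumed.

A second route to log-algebraicity passes through Taelman's class formula~\cite{Taelman12} and its extensions to Tate algebras~\cite{APT16}, \cite{AT17}, \cite{Demeslay}.  In this way, after computing the relevant Fitting ideals, Gezmi\c{s}~\cite[Thm.~5.3]{Gezmis} obtained a version of Theorem~\ref{T:Main} in several variables.  That route rests on a trace formula.  Our argument gives his version without one (Remark~\ref{R:several}).

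Several of our ingredients are borrowed.  Letting $A_+$ act on both $x$ and $z$, and reading integrality off a functional equation one coefficient at a time, are features of Anderson's rank one argument as presented by Angl\`es, Pellarin, and Tavares Ribeiro~\cite[\S 4.1]{APT18}.  Our \S\ref{S:Degrees} is the second half of that argument with the norm removed.  The use of the Cayley--Hamilton theorem and the bound of Lemma~\ref{L:mu} come from~\cite{CEP}.  Congruences of Fermat and Euler type for the points of a Drinfeld module are well known; see \cite{Conrad}, \cite[\S 1.2]{Lucas}.  Finally, the idea of passing to a highly divisible modulus, in order to remove Euler factors and denominators together, occurs in the proof of the class formula of Angl\`es, Ngo Dac, and Tavares Ribeiro~\cite{ANT22}, which was recently revisited by Caruso, Gazda, and Lucas~\cite{CGL}.  Those papers work with modules of units and their determinants.  Our contribution is to observe that Euler's congruence lets one apply this idea directly to the series $\cL_\phi(\beta,z)$.

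We recall the Drinfeld exponential in \S\ref{S:Notation} and the function $\mu$ in \S\ref{S:Charpoly}.  The operators are introduced in \S\ref{S:LogAlg}, integrality is proved in \S\ref{S:Integrality}, and the proof ends in \S\ref{S:Degrees}.  In \S\ref{S:Examples}, which is not needed for the theorem, we bound the degree in $z$ and give examples.

\section{Notation and preliminaries} \label{S:Notation}

The facts in this section can be found in \cite[Chs.~3--4]{Goss}.  The symbol $\tau$ stands for the $q$-th power map, so that the twisted polynomial ring $A[\tau]$ acts on every commutative $A$-algebra.  Our Drinfeld module is the $\FF_q$-algebra homomorphism $\phi : A \to A[\tau]$ with
\[
  \phi_\theta = \theta + \kappa_1\tau + \dots + \kappa_r\tau^r, \qquad r \geq 1, \quad \kappa_r \neq 0.
\]
The constant term of $\phi_a$ is $a$.  The exponential of $\phi$ is the unique series $\exp_\phi(z) = \sum_{j \geq 0} \alpha_j z^{q^j}$ with $\alpha_j \in K$ and $\alpha_0 = 1$ such that
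\begin{equation} \label{E:exp}
  \exp_\phi(az) = \phi_a\bigl(\exp_\phi(z)\bigr), \qquad a \in A.
\end{equation}
It is entire, which means that $\rho_j := |\alpha_j|^{1/q^j}$ tends to $0$.

The Carlitz module is given by $C_\theta = \theta + \tau$.  For $a \in A_+$, the polynomial $C_a(x) \in A[x]$ is monic and separable of degree $q^{\deg a}$.  For a prime $f$ we have \cite[\S 3.6]{Goss}
\begin{equation} \label{E:Carlitz}
  C_f(x) \equiv x^{q^{\deg f}} \pmod{f}.
\end{equation}

\section{Characteristic polynomials and Euler factors} \label{S:Charpoly}

Let $f$ be a prime of degree $d$.  Reducing coefficients modulo $f$ gives $\ophi : A \to (A/f)[\tau]$, of rank $r_0$ with $0 \leq r_0 \leq r$.  When $r_0 \geq 1$, let $P_f(X)$ be the characteristic polynomial of the endomorphism $\tau^d$ of $\ophi$ on the Tate module $T_\lambda(\ophi)$, where $\lambda \neq f$ is a prime.

\begin{theorem}[{Gekeler~\cite[Thm.~5.1]{Gekeler91}; see also \cite[\S 4.2]{Papikian}}] \label{T:Gekeler}
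Assume $r_0 \geq 1$.  Then $P_f(X)$ lies in $A[X]$ and does not depend on $\lambda$.  Its constant term lies in $\FF_q^{\times} f$, and each of its roots in $\oK$ has absolute value $|f|^{1/r_0}$.
\end{theorem}

Put $N_f(X) := fP_f(X)/P_f(0)$ if $r_0 \geq 1$, and $N_f(X) := f$ if $r_0 = 0$.  In both cases $N_f(X) = \sum_\ell n_\ell X^\ell$ lies in $A[X]$, its constant term is $f$, and
\begin{equation} \label{E:CH}
  \sum_{\ell} \phi_{n_\ell}\tau^{\ell d} \in fA[\tau].
\end{equation}
Indeed, if $r_0 = 0$, then $\ophi_f = 0$.  If $r_0 \geq 1$, then by the Cayley--Hamilton theorem the reduction of this sum kills the infinitely many $\lambda$-power torsion points of $\ophi$, and so it is zero.

We define $\mu$ to be the multiplicative function on $A_+$ such that, for every prime $f$,
\begin{equation} \label{E:mu}
  \sum_{m \geq 0} \frac{\mu(f^m)}{f^m}\,X^m = \frac{f}{N_f(X)}.
\end{equation}
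This agrees with \cite[\S 3]{CEP} at all primes, including those of bad reduction, since $N_f/f$ is the Euler factor called $Q_f^{\vee}$ there.

\begin{lemma} \label{L:mu}
For all $a \in A_+$ we have $|\mu(a)/a| \leq |a|^{-1/r}$.
\end{lemma}

\begin{proof}
The series~\eqref{E:mu} equals $\prod_{\omega} (1 - X/\omega)^{-1}$, where $\omega$ runs over the roots of $N_f$ with multiplicity, and $|\omega| \geq |f|^{1/r}$.  This settles the case $a = f^m$, and $\mu$ is multiplicative.
\end{proof}

\section{Log-algebraicity and substitution operators} \label{S:LogAlg}

We now restate the theorem and put it in terms of operators.

\begin{theorem}[Chang, El-Guindy, Papanikolas] \label{T:Main}
If $\beta \in A[x]$, then $\cE_\phi(\beta,z) = \exp_\phi\bigl(\cL_\phi(\beta,z)\bigr)$ belongs to $A[x,z]$.
\end{theorem}

From here on $\beta \in A[x]$ is fixed, and we abbreviate the two series to $\cL$ and $\cE$.  By~\eqref{E:Ldef},
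\begin{equation} \label{E:Ei}
  \cE = \sum_{i \geq 0} E_i(x)\,z^{q^i}, \qquad
  E_i(x) = \sum_{\substack{j \geq 0,\ a \in A_+ \\ j + \deg a = i}} \alpha_j \biggl( \frac{\mu(a)\,\beta(C_a(x))}{a} \biggr)^{q^j}.
\end{equation}

Let $V = z\power{K[x]}{z}$, and let $R = z\power{A[x]}{z}$ be its subset of integral series.  For $a \in A_+$ and $F \in V$, set
\[
  (\sigma_a F)(x,z) := F\bigl(C_a(x), z^{q^{\deg a}}\bigr).
\]
These operators are $K$-linear, preserve $R$, and satisfy $\sigma_a\sigma_b = \sigma_{ab}$.  Because $\mu$ is multiplicative, we have the $z$-adically convergent Euler product
\begin{equation} \label{E:product}
  \cL = \sum_{a \in A_+} \frac{\mu(a)}{a}\,\sigma_a(\beta z)
  = \Biggl( \prod_{f} \sum_{m \geq 0} \frac{\mu(f^m)}{f^m}\,\sigma_f^m \Biggr)(\beta z).
\end{equation}

The finite sums $u = \sum u_a\sigma_a$ with $u_a \in A$ form a commutative ring $A[\sigma]$ of operators on~$V$.  Since $F \mapsto \exp_\phi(F)$ is an additive bijection of $V$, we can extend $\phi$ to this ring by
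\begin{equation} \label{E:phiu}
  \phi_u := \exp_\phi \circ\, u \circ \exp_\phi^{-1} = \sum_a \phi_{u_a}\sigma_a.
\end{equation}
The second equality holds by~\eqref{E:exp} and because $\sigma_a$, being a substitution in $x$ and $z$, commutes with $\exp_\phi$.  The first expression shows that $\phi_{uv} = \phi_u\phi_v$, and the second shows that $\phi_u(R) \subseteq R$.

\section{Euler's congruence and integrality} \label{S:Integrality}

We define the \emph{totient} of $g \in A_+$ to be
\[
  \Theta_g := g\prod_{f \mid g} \frac{N_f(\sigma_f)}{f} \in A[\sigma],
\]
where the product is over the primes dividing $g$.  By~\eqref{E:mu}, the operator $N_f(\sigma_f)/f$ cancels the factor at $f$ in~\eqref{E:product}, and so
\begin{equation} \label{E:sieve}
  \Theta_g\,\cL = g\sum_{\substack{a \in A_+ \\ \gcd(a,g) = 1}} \frac{\mu(a)}{a}\,\sigma_a(\beta z).
\end{equation}
Euler's congruence takes the following form.

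\begin{proposition} \label{P:Euler}
For all $g \in A_+$ we have $\phi_{\Theta_g}(R) \subseteq gR$.
\end{proposition}

\begin{proof}
Let $f$ be a prime of degree $d$, and let $F \in R$.  By~\eqref{E:Carlitz}, and since $c^{q^d} \equiv c \pmod{f}$ for $c \in A$, the operators $\sigma_f$ and $\tau^d$ agree on $R/fR$.  Thus~\eqref{E:CH} gives
\[
  \phi_{\Theta_f}(F) = \sum_\ell \phi_{n_\ell}\sigma_f^\ell F \equiv \sum_\ell \phi_{n_\ell}\tau^{\ell d}F \equiv 0 \pmod{fR}.
\]
For $k \geq 1$ we have $\phi_f(f^kF) \in f^{k+1}F + f^{kq}R \subseteq f^{k+1}R$.  As $\Theta_{f^{k+1}} = f\Theta_{f^k}$, the proposition follows for all powers of $f$.  Finally, if $f^k \mid g$, then $\Theta_{f^k}$ divides $\Theta_g$ in $A[\sigma]$, so that $\phi_{\Theta_g}(R) \subseteq f^kR$.  The intersection of these sets $f^kR$ is $gR$.
\end{proof}

\begin{theorem} \label{T:Integrality}
For all $i \geq 0$ we have $E_i \in A[x]$.
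\end{theorem}

\begin{proof}
We have $E_0 = \beta$.  Let $i \geq 1$, and assume that $F := \sum_{k < i} E_k z^{q^k}$ lies in $R$.  Choose $g \in A_+$ divisible by the denominator of $\alpha_i$ and by every prime of degree at most $i$.  Every $a \neq 1$ in~\eqref{E:sieve} then has degree greater than $i$, so $\Theta_g\,\cL = g\beta z + O(z^{q^{i+1}})$.  Applying $\exp_\phi$, we obtain
\[
  \phi_{\Theta_g}(\cE) = \exp_\phi(g\beta z) + O\bigl(z^{q^{i+1}}\bigr).
\]
By~\eqref{E:phiu} and $N_f(0) = f$, the operator $\phi_{\Theta_g}$ is multiplication by $g$ plus an $A$-linear combination of operators $\tau^k\sigma_a$ with $k + \deg a \geq 1$.  Each of the latter multiplies the order in $z$ by at least $q$.  Since $\cE = F + E_iz^{q^i} + O(z^{q^{i+1}})$, we therefore also have
\[
  \phi_{\Theta_g}(\cE) = \phi_{\Theta_g}(F) + gE_i\,z^{q^i} + O\bigl(z^{q^{i+1}}\bigr).
\]
Now $\phi_{\Theta_g}(F) \in gR$ by Proposition~\ref{P:Euler}.  Equating the coefficients of $z^{q^i}$ in the two formulas and dividing by $g$ yields
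\[
  E_i - \alpha_i\,g^{q^i-1}\beta^{q^i} \in A[x].
\]
As $g\alpha_i \in A$ and $q^i - 1 \geq 1$, it follows that $E_i \in A[x]$.
\end{proof}

\section{Estimates at torsion points and end of the proof} \label{S:Degrees}

Let $\Ctor \subseteq \oK$ be the set of roots of the polynomials $C_a(x)$ for $a \in A_+$.  It is infinite, its elements are separable and integral over $A$, and it is stable under conjugation over $K$ and under each $C_a$.  It is also bounded:
\begin{equation} \label{E:bounded}
  |\xi| \leq q^{1/(q-1)}, \qquad \xi \in \Ctor.
\end{equation}
Indeed, if $|\xi|^{q-1} > |\theta|$, then $|C_{\theta^k}(\xi)| = |\xi|^{q^k}$ increases strictly with $k$, and so $C_a(\xi) \neq 0$ for all $a \in A_+$.  We may thus fix a real number $j_0$ such that $|\beta(\xi)| \leq q^{j_0}$ for all $\xi \in \Ctor$.

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By~\eqref{E:Ei} and Lemma~\ref{L:mu}, every $\xi \in \Ctor$ satisfies
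\begin{equation} \label{E:size}
  |E_i(\xi)| \leq \max_{j+k=i}\, \bigl( q^{j_0}\,\rho_j\,q^{-k/r} \bigr)^{q^j}.
\end{equation}
The sequences $(\rho_j)_{j \geq 0}$ and $(q^{-k/r})_{k \geq 0}$ both tend to $0$, so the right-hand side is less than $1$ for all large $i$.  Fix such an $i$, and let $\xi \in \Ctor$.  The norm of $E_i(\xi)$ from $K(\xi)$ to $K$ is the product of the $E_i(\xi')$ over the conjugates $\xi'$ of $\xi$, so it has absolute value less than $1$.  It lies in $A$ by Theorem~\ref{T:Integrality}, and hence it is $0$.  Thus $E_i$ vanishes on the infinite set $\Ctor$, and $E_i = 0$.  Together with Theorem~\ref{T:Integrality}, this shows that $\cE \in A[x,z]$.
\end{proof}

\begin{remark} \label{R:several}
The same proof applies to $\beta \in A[x_1,\dots,x_s]$.  One lets $\sigma_a$ replace each $x_k$ by $C_a(x_k)$ and evaluates at the points of $\Ctor^s$, on which no nonzero polynomial vanishes identically.  The case $\beta = x_1\cdots x_s$ is \cite[Thm.~5.3]{Gezmis}.
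\end{remark}

\section{Degree bounds and examples} \label{S:Examples}

To compute $\cE_\phi(\beta,z)$ one needs to know where its coefficients stop.  We keep $j_0$ as in \S\ref{S:Degrees} and put $d_0 = \max_k \deg\kappa_k \geq 0$.  The next statement contains, and slightly enlarges, the range of vanishing $i > r(j_0 + d_0/(q-1))$ found in \cite[Thm.~6.2]{CEP}.

\begin{proposition} \label{P:degree}
We have $E_i = 0$ whenever
\[
  \lceil i/r \rceil > j_0 + d_0\,\frac{1-q^{-i}}{q-1}.
\]
\end{proposition}

\begin{proof}
For $j \geq 1$, equation~\eqref{E:exp} with $a = \theta$ gives $(\theta^{q^j}-\theta)\alpha_j = \sum_k \kappa_k\alpha_{j-k}^{q^k}$, where $1 \leq k \leq \min(j,r)$.  Hence $\rho_j \leq q^{d_0q^{-j}-1}\max_k \rho_{j-k}$, and by induction
\[
  \rho_j \leq q^{\,d_0(q^{-1}+\dots+q^{-j}) - \lceil j/r \rceil}.
\]
Since $|\mu(a)/a|$ is zero or an integral power of $q$, we may replace $k/r$ by $\lceil k/r \rceil$ in~\eqref{E:size}.  As $\lceil j/r \rceil + \lceil k/r \rceil \geq \lceil i/r \rceil$ for $j+k=i$, the hypothesis gives $|E_i(\xi)| < 1$ for all $\xi \in \Ctor$.  We conclude as in \S\ref{S:Degrees}.
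\end{proof}

In both examples we take $\beta = x^m$, for which~\eqref{E:bounded} allows $j_0 = m/(q-1)$.

\begin{example}
Let $\phi = C$.  By~\eqref{E:Carlitz} we have $N_f(X) = f - X$, so $\mu = 1$ and
\[
  \Theta_g = g\prod_{f \mid g}\Bigl(1 - \frac{\sigma_f}{f}\Bigr).
\]
Here $r = 1$ and $d_0 = 0$, and we recover Anderson's theorem, with $E_i = 0$ for $i > m/(q-1)$.
\end{example}

\begin{example}
Let $\phi$ have any rank, and suppose that $0 \leq m \leq q-2$ and $m + d_0 \leq q-1$.  Then $m + d_0(1-q^{-i}) < q-1$, so Proposition~\ref{P:degree} gives $E_i = 0$ for all $i \geq 1$.  That is,
\[
  \exp_\phi\Biggl( \sum_{a \in A_+} \frac{\mu(a)\,C_a(x)^m}{a}\,z^{q^{\deg a}} \Biggr) = x^mz.
\]
For $r = 2$ this is \cite[Ex.~7.1]{CEP}.
\end{example}

\end{document}
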